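\documentclass[letterpaper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\Kn}{K_{\mathrm{num}}}
\newcommand{\Uhl}{M^{\mathrm{Uhl}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\im}{Im}

\title[Projectivity on the vertical wall]{A short proof of projectivity of the Bridgeland moduli space on the vertical wall}
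\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tajakka showed that on a smooth projective complex surface, the moduli space of Bridgeland semistable objects of positive rank on the vertical wall is projective and receives a bijective morphism from the Uhlenbeck compactification. We give a short proof. Sections of the Bayer--Macr\`i line bundle are built from $\Ext^2$ classes between sums of line bundles, using Serre duality and one dimension count. This replaces Flenner's restriction theorem, the theorem of Faltings and Seshadri, and the Positivity Lemma.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives an elementary proof of Tajakka's theorem \cite{Taj} that the Uhlenbeck compactification is, up to a bijective morphism, a projective moduli space of Bridgeland semistable objects.

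\subsection*{Classical background}

By a theorem of Faltings and Seshadri \cite{Fal,Ses}, a vector bundle $F$ on a smooth projective curve is semistable exactly when $R\Hom(Q,F)=0$ for some nonzero bundle $Q$. Such a $Q$ gives a section of a determinantal line bundle on the moduli space that is nonzero at $F$. For slope stability on a surface, the usual way to obtain sections is to restrict to a curve of high degree and use the theory there. Li \cite{Li} constructed the Uhlenbeck compactification as a scheme in this way; see also \cite[Section 8.2]{HL}.

\subsection*{Bridgeland stability}

For a class $v$ of positive rank on a surface, the stability conditions of \cite{Bri,AB} have a vertical wall, along which $v$ and the class of a point have collinear central charges. For $\sigma$ on this wall, the semistable objects of class $v$ have a good moduli space $M^\sigma(v)$, which is a proper algebraic space \cite{AHLH}. It carries the divisor class $l_\sigma$ of Bayer and Macr\`i \cite{BM}.

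\subsection*{Statement of results}

\begin{thm}[{\cite[Theorem 1.1]{Taj}}]\label{main}
Let $(X,H)$ be a smooth polarized projective surface over $\C$, and suppose that $v\in\Kn(X)$ has positive rank. The following hold for every $\sigma$ on the vertical wall for $v$.
\begin{enumerate}[(a)]
\item An object of class $v$ in the heart of $\sigma$ is $\sigma$-polystable if and only if it has the form $F\oplus\bigoplus_{i=1}^n\Oh_{p_i}[-1]$, with $F$ a $\mu$-polystable vector bundle and $p_1,\dots,p_n\in X$ closed points, not necessarily distinct.
\item The space $M^\sigma(v)$ is a projective scheme on which $l_\sigma$ is ample.
\item The Uhlenbeck compactification admits a bijective morphism $\Uhl(v)\to M^\sigma(v)$.
\end{enumerate}
\end{thm}

The new argument concerns (b). Let $\omega$ be the canonical bundle and $F$ a $\mu$-stable bundle. For a suitable sum of line bundles $P$ and $m\gg0$, the two spaces on the left of the composition pairing
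\[
\Hom(P(-m),F)\times\Hom(F,P(m)\otimes\omega)\longrightarrow\Hom(P(-m),P(m)\otimes\omega)
\]
have the same dimension. If two subspaces annihilate each other, the maps in the first land in a subsheaf of $F$ that the maps in the second kill. Stability therefore bounds their dimensions. A dimension count then shows that a general $a\times a$ matrix of linear forms on the target makes the pairing of $a$-tuples perfect, for $a\gg 0$. By Serre duality this matrix is a morphism $P(m)^{\oplus a}[-2]\to P(-m)^{\oplus a}$, and its cone $Q$ satisfies $R\Hom(Q,F)=0$. The same count lets us make the resulting section vanish at any other prescribed stable object. This is enough for the Nakai--Moishezon criterion.

Thus, once the moduli space and its determinantal line bundles are given, the proof of (b) needs only Riemann--Roch, Serre vanishing and duality, and the Nakai--Moishezon criterion.

\subsection*{Relation to previous work}

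We know of three earlier proofs of (b). Like ours, they start from the existence of a proper good moduli space.
\begin{itemize}
\item Tajakka \cite{Taj} proves semiampleness from Flenner's restriction theorem and the theorem of Faltings and Seshadri. He then lifts curves from $M^\sigma(v)$ to the moduli stack and applies the Positivity Lemma of \cite{BM}.
\item Mizuno and Yoshida \cite{MY} prove ampleness throughout the distinguished component of the stability manifold of a projective scheme. They show that ampleness survives wall-crossing and reduce to algebraic stability conditions on $\mathbb{P}^n$.
\item Nuer, Tajakka and Tirabassi \cite{NTT} prove ampleness whenever dimensions of Hom spaces are bounded linearly by mass. They bound a Seshadri constant from below on an alteration that carries a family.
\end{itemize}
The last two theorems are far more general than (b), and both rely on the Positivity Lemma and the theory of stability conditions in families. Our proof is special to the vertical wall. It uses no restriction theorem, theta functions on curves, Positivity Lemma, lifting of curves, or variation of $\sigma$.

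Several ingredients are borrowed. The Nakai--Moishezon criterion is also used in \cite{MY,NTT}, and \cite{NTT} combines it with finite direct sum morphisms, as we do. The complex $Q$ is an analogue for slope stability of the two-term complexes that \'Alvarez-C\'onsul and King \cite{AK} attach to Gieseker stability; see also \cite{HP}. Dimension counts that produce and separate determinantal sections are known for curves \cite{ABB} and quivers \cite{BDF}. What appears to be new is the use of the pairing above, which makes such a count possible on the surface itself. Part (a) goes back to \cite[Proposition 2.2]{Huy} and \cite{LQ}. For (c) we adapt the contraction argument of \cite{Li} and \cite[Section 8.2]{HL}, without assuming Li's description of the points of $\Uhl(v)$.

\section{Bridgeland stability}

Replacing $H$ by a multiple, we assume that $\Oh(1)=\Oh_X(H)$ is very ample. A \emph{bundle} is a locally free sheaf, and $\mu$-semistable sheaves are torsion-free. We write $E^a$ for $E^{\oplus a}$ and $\hom$ for $\dim\Hom$. Put
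\[
\deg E=H\cdot c_1(E),\qquad \mu=\frac{\deg}{\rk},\qquad \mu_0=\mu(v),\qquad \delta=\deg-\mu_0\rk .
\]

\subsection{The vertical wall}

Let $\sA\subset D^b(X)$ consist of the complexes $E$ with cohomology in degrees $0$ and $1$ such that all Harder--Narasimhan slopes of $\sH^0(E)$ are at most $\mu_0$ and all those of $\sH^1(E)$ exceed $\mu_0$. Here torsion sheaves have slope $+\infty$. For $B\in N^1(X)_\R$ and $\alpha>0$, set
\[
Z(E)=\int_X e^{-B-(\beta_0+i\alpha)H}\ch(E),\qquad \beta_0=\frac{\mu_0-H\cdot B}{H^2}.
\]
The pairs $\sigma=(\sA,Z)$ are stability conditions \cite{Bri,AB}. They form the \textbf{vertical wall} for $v$, shifted by $[-1]$ as in \cite{Taj}.

We have $\im Z=-\alpha\delta$, and $\delta\le0$ on $\sA$. Hence
\[
\sA_0=\{E\in\sA\mid\delta(E)=0\}
\]
is closed under subobjects, quotients and extensions, and contains all objects of $\sA$ of class $v$. Its nonzero objects have phase $1$. So they are all $\sigma$-semistable, and the $\sigma$-stable ones are the simple objects of $\sA_0$.

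\subsection{Stability on the vertical wall}

The next statement gives Theorem \ref{main}(a).

\begin{prop}\label{stable}
The category $\sA_0$ has finite length. Its simple objects are the $\mu$-stable bundles of slope $\mu_0$ and the objects $\Oh_p[-1]$ for closed points $p\in X$.
\end{prop}

\begin{proof}
Call the listed objects \emph{basic}, and let $E\in\sA_0$. Since $\delta(\sH^0(E))\le0\le\delta(\sH^1(E))$, both numbers vanish. Thus $\sH^1(E)$ has finite length, and $\sH^0(E)$ is zero or $\mu$-semistable of slope $\mu_0$. It follows that $E$ is an iterated extension of objects $\Oh_p[-1]$ and $\mu$-stable sheaves $G$ of slope $\mu_0$. For each such $G$ there is an exact sequence
\begin{equation}\label{hull}
0\to(G^{\vee\vee}/G)[-1]\to G\to G^{\vee\vee}\to0
\end{equation}
in $\sA_0$, where $G^{\vee\vee}$ is a $\mu$-stable bundle and $G^{\vee\vee}/G$ has finite length. So $E$ has a finite filtration with basic quotients. In particular, simple objects are basic.

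Every nonzero map between basic objects is an isomorphism. This is clear for two shifted points. For a bundle $F$ we have $\Hom(F,\Oh_p[-1])=0$ and $\Hom(\Oh_p[-1],F)=\Ext^1(F,\Oh_p)^*=0$. A nonzero map between $\mu$-stable bundles of equal slope is generically an isomorphism, and its determinant, a section of a line bundle of degree $0$, has no zeros. Now any nonzero subobject of a basic object $E$ contains a basic object, and therefore equals $E$.
\end{proof}

\section{Moduli of semistable objects}

Let $\sM^\sigma(v)$ be the stack of families of objects of $\sA_0$ of class $v$. It does not depend on $B$ or $\alpha$. We may assume that it is nonempty, so that $Z(v)<0$.

\begin{thm}[{\cite{Tod}, \cite[Section 7, Example 7.29]{AHLH}}]\label{gms}
The stack $\sM^\sigma(v)$ is algebraic and of finite type over $\C$. It has a good moduli space $\pi\colon\sM^\sigma(v)\to M^\sigma(v)$, which is a proper algebraic space. The closed points of both correspond to the $\sigma$-polystable objects of class $v$, and $\pi$ sends an object to the sum of its stable factors.
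\end{thm}

This applies, with the same $\sigma$, to every class of positive rank and slope $\mu_0$. We use three general properties of good moduli spaces \cite[Proposition 4.7, Theorems 6.6 and 10.3]{Alp}. They are preserved by base change. They are universal for maps to algebraic spaces. Finally, $\pi^*$ is an equivalence from line bundles on $M^\sigma(v)$ to those line bundles on $\sM^\sigma(v)$ on whose fibers the stabilizers of closed points act trivially; in particular, sections of such line bundles descend.

\section{Determinantal line bundles}\label{section:det}

We recall the standard construction; see \cite{KM} and \cite[Tags 0FJI and 0FJX]{Sta}. Let $\sE$ be the universal complex on $\sM^\sigma(v)\times X$. For $Q\in D^b(X)$, the complex $R\pr_{1*}R\sH om(\pr_2^*Q,\sE)$ is perfect, with derived fiber $R\Hom(Q,E)$ at a point $E$. Let $\lambda(Q)$ be the \emph{inverse} of its determinant. This defines a homomorphism
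\[
\lambda\colon K(X)\to\Pic(\sM^\sigma(v)).
\]
The construction makes sense for any family in place of $\sE$. It commutes with base change and takes direct sums of families to tensor products.

Suppose that $\chi(Q,v)=0$ and that $\Ext^i(Q,E)=0$ for all $i\ne0,1$ and all $\C$-points $E$ of the stack. The perfect complex above is then locally a square matrix placed in degrees $0$ and $1$. The determinants of these matrices glue to a section $\theta_Q$ of $\lambda(Q)$, and
\begin{equation}\label{theta}
\theta_Q(E)\neq0\iff\Hom(Q,E)=0.
\end{equation}

\section{The Bayer--Macr\`i line bundle}

With our sign convention, $l_\sigma$ is the real divisor class on $M^\sigma(v)$ induced by $\lambda(w_Z)$, where $w_Z\in\Kn(X)_\R$ is defined by
\begin{equation}\label{wZ}
\chi(w_Z,-)=\im\frac{Z(-)}{Z(v)}=\frac{\alpha}{|Z(v)|}\,\delta(-).
\end{equation}

We choose a convenient multiple of $w_Z$. Direct sums of line bundles $\Oh(j)$ attain every rational slope. Fix such a sum $P$ with
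\[
\mu(P)=\mu_0-\tfrac12\deg\omega,
\]
and let $\rho=\rk P$. By Riemann--Roch, every $E\in D^b(X)$ satisfies
\begin{equation}\label{RR}
\chi(P(-m),E)-\chi(P(m),E)=2m\rho\,\delta(E).
\end{equation}
Put $w=[P(-1)]-[P(1)]\in K(X)$ and $\sL=\lambda(w)$. The class $h=1-[\Oh(-1)]$ satisfies $h^3=0$, so $[\Oh(-m)]-[\Oh(m)]=-m(2h+h^2)$. Hence
\begin{equation}\label{linear}
[P(-m)]-[P(m)]=mw\quad\text{in }K(X).
\end{equation}

\begin{lem}\label{descent}
The line bundle $\sL$ descends to a line bundle $L$ on $M^\sigma(v)$, whose class is a positive multiple of $l_\sigma$.
\end{lem}

\begin{proof}
Let $\bigoplus S_i^{n_i}$ be polystable, with the $S_i$ stable and distinct. Its automorphism group $\prod\mathrm{GL}_{n_i}$ acts on the fiber of $\sL$ by $(g_i)\mapsto\prod\det(g_i)^{-\chi(w,S_i)}$. This character is trivial by \eqref{RR}, so $\sL$ descends. By \eqref{wZ} and \eqref{RR}, $w$ is numerically a positive multiple of $w_Z$.
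\end{proof}

\section{Projectivity of the good moduli space}

We first bound the number of sections of a subsheaf of a stable bundle. We then use the bound to produce sections of powers of $L$, and conclude with the Nakai--Moishezon criterion.

\subsection{Subsheaves of a stable bundle}

The following is a special case of a standard estimate \cite[Theorem 4.4.1]{HL}. We need it for only one bundle at a time, which allows a direct proof.

\begin{lem}\label{count}
Let $F$ be a $\mu$-stable bundle of rank $r$. If $m$ is large enough, then every saturated subsheaf $F'\subset F$ of rank $0<r'<r$ satisfies
\[
h^0(F'(m))<\frac{r'}{r}\,h^0(F(m)).
\]
\end{lem}

\begin{proof}
Fix any smooth curve $C\in|H|$, say of genus $g$, and an integer $j_0\ge0$ with $H^0(F|_C(-j_0))=0$. For $j\ge0$, a subsheaf $G\subset F|_C(j)$ has $H^0(G(-j-j_0))=0$, and so $h^0(G)\le(j+j_0)H^2\rk G$.

Since $F/F'$ is torsion-free, $F'|_C$ is a subsheaf of $F|_C$. We claim that there is a $j_1$, independent of $F'$, such that
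\begin{equation}\label{step}
\frac{h^0(F'|_C(j))}{r'}\le\frac{\chi(F|_C(j))}{r}-\frac1{r^2}\qquad\text{for }j>j_1.
\end{equation}
If $H^1(F'|_C(j))=0$, this follows from Riemann--Roch and $\mu(F')\le\mu(F)-1/r^2$. Otherwise there is a nonzero map $F'|_C(j)\to\omega_C$. Its kernel has rank $r'-1$, so the left side of \eqref{step} is at most $g+(1-1/r)(j+j_0)H^2$. The right side is $jH^2$ plus a constant, which proves the claim.

Summing \eqref{step} along the sequences $0\to F'(j-1)\to F'(j)\to F'|_C(j)\to0$ for $j_1<j\le m$ gives
\[
\frac{h^0(F'(m))}{r'}\le h^0(F(j_1))+\frac{\chi(F(m))-\chi(F(j_1))}{r}-\frac{m-j_1}{r^2}.
\]
The right side does not involve $F'$, and for large $m$ it is less than $\chi(F(m))/r=h^0(F(m))/r$.
\end{proof}

\subsection{Producing sections}

\begin{prop}\label{sections}
Let $F$ be a $\mu$-polystable bundle of slope $\mu_0$, and let $S\in\sA_0$ be a $\sigma$-stable object that is not a summand of $F$. There is a $Q\in D^b(X)$ of class $kw\in K(X)$, for some $k>0$, such that
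\begin{enumerate}[(i)]
\item $\Ext^i(Q,E)=0$ for all $E\in\sA_0$ and $i\ne0,1$,
\item $\Hom(Q,S)\ne0$,
\item $\Hom(Q,F)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We take $m$ large, and then $a$ large depending on $m$. Write $P_\pm=P(\pm m)$. A class $\xi\in\Ext^2(P_+^a,P_-^a)$ defines a triangle
\[
P_+^a[-2]\xrightarrow{\ \xi\ }P_-^a\longrightarrow Q .
\]
By \eqref{linear} we have $[Q]=amw$. For every $E$ there is a long exact sequence
\begin{equation}\label{les}
\Ext^{i+1}(P_+^a,E)\to\Ext^i(Q,E)\to\Ext^i(P_-^a,E)\xrightarrow{\circ\xi}\Ext^{i+2}(P_+^a,E).
\end{equation}

\emph{Step 1: (i) holds for every $\xi$.} It is enough to check (i) on the simple objects of Proposition \ref{stable}. For large $m$, the summands of $P_+$ have degree greater than $\mu_0$, and those of $P_-\otimes\omega$ have degree less than $\mu_0$. If $E$ is a $\mu$-stable bundle of slope $\mu_0$, then
\[
\Hom(P_+,E)=0,\qquad \Ext^2(P_-,E)=\Hom(E,P_-\otimes\omega)^*=0,
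\]
and \eqref{les} gives (i). If $E=\Oh_p[-1]$, then $\Ext^j(P_\pm,E)$ is nonzero exactly for $j=1$. Now \eqref{les} gives (i), and also $\Hom(Q,\Oh_p[-1])\ne0$.

\smallskip
\emph{Step 2: a linear condition on $\xi$ gives (ii).} If $S=\Oh_p[-1]$, then (ii) holds by Step 1, and we set $c=0$ and $R=P_-^a$. If $S$ is a bundle, choose a surjection $P_-^c\to S$. Extend it by zero to $e\colon P_-^a\to S$, and set $R=\ker e$. In both cases $R$ contains the last $a-c$ summands of $P_-^a$, and
\begin{equation}\label{nohom}
\Hom(P_-^a/R,F)=0.
\end{equation}
From now on we take $\xi$ in
\[
\Xi=\Ext^2(P_+^a,R)=\Ext^2(P_+,R)^a
\]
and compose it with the inclusion $R\subset P_-^a$. When $S$ is a bundle we then have $e\circ\xi=0$, so $e$ lifts to a nonzero element of $\Hom(Q,S)$.

\smallskip
\emph{Step 3: a general $\xi\in\Xi$ satisfies (iii).} We can check this separately for each stable summand of $F$, so assume that $F$ is $\mu$-stable, of rank $r$. By Serre vanishing and duality, for large $m$ the group $\Ext^i(P_-,F)$ vanishes unless $i=0$, and $\Ext^i(P_+,F)$ vanishes unless $i=2$. Thus \eqref{RR} gives
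\[
N:=\hom(P_-,F)=\hom(F,P_+\otimes\omega),
\]
and \eqref{les} gives
\[
\Hom(Q,F)=\{s\in\Hom(P_-,F)^a\mid s\circ\xi=0\}.
\]
Let $F'\subset F$ be saturated of rank $0<r'<r$. Then $(F/F')^\vee\otimes\omega$ is saturated of rank $r-r'$ in the $\mu$-stable bundle $F^\vee\otimes\omega$. Apply Lemma \ref{count} to both subsheaves and sum over the summands of $P$. For large $m$ and all such $F'$, we obtain
\begin{equation}\label{key}
\hom(P_-,F')+\hom(F/F',P_+\otimes\omega)<\frac{r'}{r}N+\frac{r-r'}{r}N=N.
\end{equation}

Given a nonzero $s\colon P_-^a\to F$, let $F_s\subset F$ be the saturation of $s(R)$. It is nonzero by \eqref{nohom}. The map $\Ext^2(P_+,R)\to\Ext^2(P_+,F)$ induced by $s$ is Serre dual to
\[
\Hom(F,P_+\otimes\omega)\xrightarrow{\ \circ s\ }\Hom(R,P_+\otimes\omega).
\]
Its rank is therefore
\[
t(s)=N-\hom(F/F_s,P_+\otimes\omega),
\]
and the equation $s\circ\xi=0$ defines a subspace of codimension $a\,t(s)$ in $\Xi$. Let $Y_t$ be the locally closed subset where $t(s)=t$ in the space $\mathbb{P}^{aN-1}$ of nonzero $s$ up to scalars. It suffices to show that every nonempty $Y_t$ satisfies
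\[
\dim Y_t<at,
\]
for then the pairs $([s],\xi)$ with $s\circ\xi=0$ form a set of dimension less than $\dim\Xi$.

For $t=N$ the inequality is clear. If $t(s)=t<N$, then $F_s\ne F$, and \eqref{key} says that $\hom(P_-,F_s)\le t-1$. The last $a-c$ components of $s$ factor through $F_s$, so they lie in a subspace of $\Hom(P_-,F)$ of dimension $t-1$. Counting parameters for the first $c$ components, for this subspace, and for the remaining components gives
\[
\dim Y_t\le cN+N^2+a(t-1).
\]
This is less than $at$ as soon as $a>cN+N^2$.
\end{proof}

\subsection{Proof of projectivity}

We use the Nakai--Moishezon criterion in the form of \cite[Theorem 3.11]{Kol}: a line bundle $L$ on a proper algebraic space over a field is ample if $L^{\dim V}\cdot V>0$ for every integral closed subspace $V$. The space is then a projective scheme. By Lemma \ref{descent}, the next result is Theorem \ref{main}(b).

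\begin{thm}\label{ample}
The line bundle $L$ on $M^\sigma(v)$ is ample.
\end{thm}

\begin{proof}
Let $V\subset M^\sigma(v)$ be an integral closed subspace of dimension $d$. We prove $L^d\cdot V>0$ by induction on $d$. The case $d=0$ is trivial, so let $d>0$. Choose a closed point
\[
x=F\oplus\bigoplus_{i=1}^n\Oh_{p_i}[-1]
\]
of $V$, with $F$ a bundle and $n$ as small as possible. Let $v'$ be the class of $F$, and let $L'$ be the line bundle that $w$ defines on $M^\sigma(v')$. Taking direct sums of families induces a morphism
\[
\Sigma\colon M^\sigma(v')\times X^n\to M^\sigma(v),\qquad
(E,q_1,\dots,q_n)\mapsto E\oplus\bigoplus_i\Oh_{q_i}[-1].
\]
It is proper, and its fibers are finite by uniqueness of stable factors. Hence it is finite. Its image contains $V$ by minimality of $n$, so some integral closed subspace $V'$ of its source maps onto $V$.

The objects $\Oh_q[-1]$ form the family $\Oh_\Delta[-1]$ over $X$, where $\Delta$ is the diagonal. For this family $\lambda(w)=(\det w)^{-1}=\Oh(2\rho)$. Therefore
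\[
\Sigma^*L\cong L'\boxtimes\Oh(2\rho)\boxtimes\dots\boxtimes\Oh(2\rho),
\]
as can be checked on $\sM^\sigma(v')\times X^n$.

Only finitely many polystable objects of class $v$ can be built from the stable summands of $x$: the rank bounds the multiplicities of the bundles, and the Euler characteristic then determines the number of points. Since $d>0$, some closed point $x'\in V$ has a stable summand $S$ that does not occur in $x$. Apply Proposition \ref{sections} to $F$ and $S$. By Section \ref{section:det} we obtain a section $\theta_Q$ of $(L')^{\otimes k}$. Choose $f\in H^0(X,\Oh(2\rho k))$ that is nonzero at $p_1,\dots,p_n$ and, in case $S=\Oh_p[-1]$, vanishes at $p$.

By \eqref{theta}, the section $\theta_Q\boxtimes f\boxtimes\dots\boxtimes f$ of $\Sigma^*L^{\otimes k}$ is nonzero at every point over $x$. It vanishes at every point $(E,q_1,\dots,q_n)$ over $x'$, because $S$ is either a summand of $E$ or one of the $\Oh_{q_i}[-1]$. So it cuts out a nonempty effective Cartier divisor $D$ on $V'$. As $\Sigma$ is finite, $\Sigma_*[D]$ is a nonzero effective cycle of dimension $d-1$. The projection formula and the induction hypothesis give
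\[
k\deg(V'/V)\,(L^d\cdot V)=L^{d-1}\cdot\Sigma_*[D]>0.\qedhere
\]
\end{proof}

\section{Relationship to the Uhlenbeck compactification}

Let $\sM^\mu(v)\subset\sM^\sigma(v)$ be the open substack of $\mu$-semistable sheaves, and let $\pi_\mu$ be the restriction of $\pi$ to it. As in \cite[Section 7]{Taj}, the Uhlenbeck compactification is
\[
\Uhl(v)=\Proj\bigoplus_{k\ge0}\Gamma(\sM^\mu(v),\sL^{\otimes k}).
\]
The definition there uses the line bundle $\lambda(-u^\vee)$ with $u=-\chi(vh^2)h+\chi(vh)h^2$, which gives the same scheme. Indeed, $u$ and $-w^\vee$ are integral combinations of $h$ and $h^2$ with negative coefficient of $h$, and $\chi(v\cdot{-})$ kills both. So they have a common positive multiple in $K(X)$.

By Theorem \ref{ample}, a power of $\sL$ is globally generated. We thus have a natural morphism $\gamma\colon\sM^\mu(v)\to\Uhl(v)$, with $\gamma^{-1}(D_+(s))=\{s\ne0\}$ for every section $s$ of positive degree. We need two classical facts about sheaves.
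\begin{itemize}
\item A $\mu$-semistable sheaf over the fraction field of a discrete valuation ring extends to a flat family of $\mu$-semistable sheaves over the ring \cite{Lan}. By the valuative criterion, $\sM^\mu(v)$ is universally closed over $\C$.
\item For a nonzero bundle $F$ and a point $p\in X$, the projective scheme of quotients of $F$ of a given length supported at $p$ is nonempty and irreducible \cite{EL}.
\end{itemize}

\begin{thm}\label{uhlenbeck}
There is a bijective morphism $\Phi\colon\Uhl(v)\to M^\sigma(v)$ with $\Phi\circ\gamma=\pi_\mu$.
\end{thm}

\begin{proof}
The maps $\gamma$ and $\pi_\mu$ are closed, since their source is universally closed and their targets are separated. A section that vanishes at every point of $\sM^\mu(v)$ is nilpotent, so $\gamma$ has dense image. Hence $\gamma$ is surjective. By Theorem \ref{ample} we have $M^\sigma(v)=\Proj\bigoplus_k\Gamma(M^\sigma(v),L^{\otimes k})$. Pullback of sections defines $\Phi$, with $\Phi\circ\gamma=\pi_\mu$, on an open set containing the image of $\gamma$, and thus on all of $\Uhl(v)$.

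Let $x=F\oplus\bigoplus_p\Oh_p^{n_p}[-1]$ be a closed point of $M^\sigma(v)$. Let $Y$ be the irreducible projective variety of finite length quotients of $F$ with length $n_p$ at each $p$. Their kernels form a family of $\mu$-semistable sheaves in $\pi_\mu^{-1}(x)$. If $s$ is a section of a positive power of $L$ with $s(x)\ne0$, then $\gamma$ maps this family into the affine scheme $D_+(s)$. It therefore maps the family to a single closed point $y$.

Now let $E$ be any sheaf in $\pi_\mu^{-1}(x)$. It degenerates over $\mathbb{A}^1$ to the sum $\gr E$ of the $\mu$-stable torsion-free quotients of a Jordan--H\"older filtration, so $\gamma(E)=\gamma(\gr E)$. By \eqref{hull} and uniqueness of $\sigma$-stable factors, $(\gr E)^{\vee\vee}\cong F$, and $(\gr E)^{\vee\vee}/\gr E$ has length $n_p$ at each $p$. Thus $\gr E$ occurs in the family over $Y$, and $\gamma(E)=y$. Since $\C$-points are dense in $\pi_\mu^{-1}(x)$ and $\gamma$ is surjective, $\Phi^{-1}(x)=\{y\}$.

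The statement for nonclosed points follows formally. The map $\Phi$ is closed, hence surjective. For a closed subset $T\subset\Uhl(v)$, the closed sets $\gamma^{-1}(T)$ and $\pi_\mu^{-1}(\Phi(T))$ have the same $\C$-points, so they coincide. Hence $T=\Phi^{-1}(\Phi(T))$. Two points with the same image under $\Phi$ therefore have the same closure, and are equal.
\end{proof}

This proves Theorem \ref{main}(c).

\end{document}
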